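\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\E}{\mathbb{E}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}\newcommand{\T}{\mathbb{T}}
\newcommand{\rd}{\mathrm{d}}\newcommand{\del}{\partial}\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}
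\newcommand{\cN}{\mathcal{N}}\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}\newcommand{\cZ}{\mathcal{Z}}\newcommand{\frF}{\mathfrak{F}}
\DeclareMathOperator{\mdiv}{div}

\begin{document}

\title[Stochastic Navier-Stokes flow under a moving beam]{Stochastic Navier-Stokes flow under a moving elastic beam: global well-posedness and absence of contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional incompressible Navier-Stokes equations in a periodic channel whose upper wall is an elastic beam, with multiplicative noise in both equations.
The fluid domain moves with the beam, which is either undamped or has Kelvin-Voigt damping.
We prove that there is a unique global pathwise solution and that, almost surely, the beam never touches the bottom.
The noise need not satisfy any boundary condition, and for the undamped beam the initial data need only have finite energy and positive height.
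For the damped beam, regular and compatible data give strong solutions.
Global well-posedness also holds for a fixed interface loaded by the total pressure.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We prove global-in-time pathwise well-posedness for a randomly forced viscous fluid whose domain is determined by the motion of an elastic beam.
The result holds for large data and does not require structural damping.
Two difficulties have to be overcome.
First, different solutions live on different domains, and white noise excludes the time differentiability that is usually used to compare them.
Second, the noise might push the beam onto the bottom of the channel.
We resolve the first by a linear estimate that needs only $\frac25$ of a time derivative, and the second by a supermartingale that controls the reciprocal height.

In the deterministic case, weak solutions were constructed in \cite{CDEG,Gra}, and beyond a possible contact in \cite{CGH}.
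We refer to \cite{GGP} for continuous dependence with a viscoelastic wall and to \cite{SS} for weak-strong uniqueness.
Grandmont and Hillairet \cite{GH} obtained global strong solutions without contact for a damped beam.
For the undamped beam, Schwarzacher and Su \cite{SSu} obtained strong solutions up to contact.
Liu \cite{Liu} recently excluded contact when the initial fluid velocity, height and beam velocity lie in $H^1\times H^3\times H^1$.

Here is the stochastic problem.
Let $\T=\R/L\mathbb Z$, $\gamma\ge0$ and $\cF_h=\{(x,y):x\in\T,\ 0<y<h(x)\}$, and let $W$ be a cylindrical Wiener process on a separable Hilbert space $\cH$.
With $\sigma(u,\pi)=\nabla u+\nabla u^\top-\pi I$, the velocity $u$, the pressure $\pi$ and the height $h$ satisfy
\begin{equation}\label{eq:FSI}
\left\{
\begin{aligned}
\rd u+\bigl((u\cdot\nabla)u-\mdiv\sigma(u,\pi)\bigr)\rd t&=f\,\rd W,\quad \mdiv u=0&&\text{in }\cF_{h(t)},\\
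\rd\del_th+\del_x^4(h+\gamma\del_th)\,\rd t&=-\mathrm e_2\cdot\sigma(u,\pi)\tbinom{-h_x}{1}\,\rd t+g\,\rd W&&\text{at }y=h,\\
u(t,x,h(t,x))=\del_th(t,x)\,\mathrm e_2,\quad u(t,x,0)&=0&&\text{for }x\in\T.
\end{aligned}
\right.
\end{equation}
The coefficients $f$ and $g$ may be random and may depend on the solution.

For related moving boundary problems, Tawri and \v Cani\'c \cite{TC} and Breit, Mensah and Moyo \cite{BMM} constructed martingale solutions up to a degeneration of the domain.
Breit and Mensah \cite{BM} showed that a specially chosen strong transport noise keeps a damped shell from self-intersecting up to a given time, with any prescribed probability less than one.
They also note that uniqueness for finite-energy data is unknown for their deterministic system.
On a fixed domain, Kuan and \v Cani\'c \cite{KC} proved pathwise well-posedness for a Stokes fluid.

The closest work is that of Brandt, Hieber and Roy \cite{BHR}.
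Their Theorem~6.1 asserts global strong well-posedness of \eqref{eq:FSI} when the fluid domain is frozen, $\gamma=1$, and the noise is additive, regular and compatible with the boundary conditions.
Our main result, stated precisely in Theorem~\ref{thm:main}, concerns the full problem.

\begin{thm}\label{thm:intro}
Let the initial data have finite energy and positive height $h_0$, with $h_0\in H^3$ if $\gamma>0$.
Let $f$ and $g$ be square integrable in space, and locally Lipschitz and of linear growth with respect to the solution.
Then \eqref{eq:FSI} has a unique global pathwise solution, and almost surely $h(t,x)>0$ for all $t\ge0$ and $x\in\T$.
If $\gamma>0$, if $(u,h,\del_th)(0)\in H^1\times H^4\times H^2$, and if the data and the noise are compatible, then the solution is strong.
\end{thm}

We know of no earlier theorem giving pathwise uniqueness, or almost sure absence of contact, for such a moving boundary problem with noise.
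For $\gamma=0$, uniqueness and absence of contact for all finite-energy data appear to be new even when $f=g=0$.

The frozen model needs a separate comment.
There the convective term contributes $\int(u\cdot\nabla)u\cdot u=\frac12\int_\T(\del_th)^3$ to the energy balance.
This term is missing in the proof of \cite[Prop.~6.2]{BHR}, and the differential inequality derived there is false; see Remark~\ref{rem:gap}.
In \eqref{eq:FSI} the motion of the domain cancels the term.
On a frozen domain it is cancelled by loading the beam with the total pressure $\pi+\frac12|u|^2$, a standard device, cf.~\cite{BGLT}.
Theorem~\ref{thm:fixed} gives global well-posedness for that model.
For the unmodified frozen model we obtain only maximal solutions and a blow-up criterion: we neither prove nor disprove global existence for large data.
We also leave aside $H^2$-regularity of $u$ when $\gamma=0$.

The proof compares solutions on a fixed strip.
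The equation for their difference contains the time derivative of a term $R$, which is the difference of the two mass matrices applied to one velocity.
We show that finite-energy velocities, and hence $R$, lie in $H^{2/5}_tH^{1/5}_x$, and that this suffices to remove $R$ by a corrector.
To exclude contact we use the test function of Grandmont and Hillairet \cite{GH}.
For $\gamma=0$ it must be smoothed at a scale that depends on the height.
This idea is due to Liu \cite{Liu}, who uses a second-order equation.
We use a fourth-order one, for which the bending term is exactly coercive.

Section~\ref{sec:prelims} fixes the setting, and Section~\ref{sec:lin} treats the linear stochastic problem on a prescribed moving domain.
Local well-posedness is proved in Section~\ref{sec:loc} and the main theorem in Section~\ref{sec:glob}.
Section~\ref{sec:fixed} deals with the fixed interface.

\section{Preliminaries}\label{sec:prelims}

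The filtration $(\frF_t)$ satisfies the usual conditions.
Let $S=\T\times(0,1)$, with coordinates $(x,z)$.
We write $\|\cdot\|$ and $\|\cdot\|_r$ for the norms of $L^2$ and $H^r$ over $S$ or $\T$.
The Hilbert-Schmidt norm of an operator defined on $\cH$ is denoted like the norm of its target space.

\subsection{The notion of solution}

Given a height $k>0$ and a function $\psi$ on $S$, put $\Psi(x,y)=\psi(x,y/k(x))$ and $u_k\psi=(\Psi_y,-\Psi_x)$.
Thus
\begin{equation}\label{eq:pullback}
(u_k\psi)(x,zk(x))=\bigl(\psi_z/k,\ -\psi_x+zk_x\psi_z/k\bigr).
\end{equation}
Every solenoidal field on $\cF_k$ that is tangent to the bottom has this form with $\psi(\cdot,0)=0$.
Its horizontal flux is $q_\psi=\psi(\cdot,1)$, and the corresponding beam velocity is $v_\psi=-\del_xq_\psi$.
We use the Hilbert spaces
\begin{gather*}
X=\{\psi\in H^1(S):\psi(\cdot,0)=0,\ v_\psi\in L^2\},\\
V=\{\psi\in X\cap H^2(S):\psi_z|_{\del S}=0,\ \gamma v_\psi\in H^2\},\qquad D=\{\psi\in V:v_\psi\in H^2\}.
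\end{gather*}
So $X$ describes all velocities of finite kinetic energy, and $V$ encodes the no-slip conditions.
With $\dot k=\del_tk$, define
\begin{align*}
m_k(\psi,\phi)&=\int_{\cF_k}u_k\psi\cdot u_k\phi+\int_\T v_\psi v_\phi=\int_SB_k\nabla\psi\cdot\nabla\phi+\int_\T v_\psi v_\phi,\\
a_k(\psi,\phi)&=\int_{\cF_k}\nabla u_k\psi:\nabla u_k\phi+\gamma\, b(v_\psi,\phi),\qquad b(h,\phi)=\int_\T h_{xx}\,\del_x^2v_\phi,\\
c_k(\xi,\psi,\phi)&=\int_{\cF_k}\bigl((u_k\xi\cdot\nabla)u_k\phi\bigr)\cdot u_k\psi,\qquad
e_k(\psi,\phi)=\int_S\mdiv(B_k\nabla\psi)\,\frac{z\dot k\phi_z}{k},
\end{align*}
where
\[
B_k=\begin{pmatrix}k&-zk_x\\-zk_x&(1+z^2k_x^2)/k\end{pmatrix}.
\]
Since $\del_t(u_k\phi)=u_k(-z\dot k\phi_z/k)$, the form $e_k$ is $\int_{\cF_k}u_k\psi\cdot\del_t(u_k\phi)$ after an integration by parts.

The unknown is $Z=(\psi,h)$, with norm $|Z|=\|\psi\|_X+\|h\|_2$, and $Z_0=(\psi_0,h_0)$ is $\frF_0$-measurable.
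We set $\cE_k(Z)=m_k(\psi,\psi)+\|h_{xx}\|^2$.
The noise is the Hilbert-Schmidt operator $\Sigma(Z)=\Sigma(t,\omega,Z)\colon\cH\to X'$ given by
\[
\langle\Sigma\,\cdot\,,\phi\rangle=\int_{\cF_h}f\cdot u_h\phi+\int_\T g\,v_\phi .
\]
We write $|\Sigma|_k$ for its norm when $X$ carries the inner product $m_k$.
We assume that $\Sigma(Z)$ is progressively measurable for each $Z$, and that there is a progressively measurable $\lambda\ge1$ with locally integrable paths such that
\begin{equation}\label{eq:N}\tag{N}
|\Sigma(Z)|_h^2\le\lambda\,(1+\cE_h(Z)),\qquad \|\Sigma(Z)-\Sigma(Z')\|_{X'}^2\le C_N\lambda\,|Z-Z'|^2 .
\end{equation}
Both bounds are required only for positive heights with the same mean as $h_0$.
The second is required, for each $N$, when $|Z|,|Z'|\le N$ and $h,h'\ge1/N$.
For example, \eqref{eq:N} holds for additive noise with $f\in L^2_{\mathrm{loc}}([0,\infty);H^1(\T\times\R_+;\cH)^2)$ and $g\in L^2_{\mathrm{loc}}([0,\infty);L^2(\T;\cH))$.
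It also holds for Lipschitz functions $f(x,y,u)$ and $g(x,h,h_x,h_{xx},\del_th)$ with values in $\cH^2$ and $\cH$.

\begin{defn}\label{def:sol}
Let $\tau$ be a bounded stopping time.
A \emph{solution} on $[0,\tau]$ is an adapted process $Z$ with $Z(0)=Z_0$ and weakly continuous paths in $X\times H^2$, such that $\psi\in L^2(0,\tau;V)$, $h>0$, $\del_th=v_\psi$, and, for all $\phi\in D$,
\begin{equation}\label{eq:weak}
\rd\,m_h(\psi,\phi)+\bigl[(a_h-e_h)(\psi,\phi)+b(h,\phi)\bigr]\rd t=c_h(\psi,\psi,\phi)\,\rd t+\langle\Sigma(Z)\,\rd W,\phi\rangle .
\end{equation}
\end{defn}

Equation \eqref{eq:weak} results from testing \eqref{eq:FSI} with $(u_h\phi,v_\phi)$ and applying Reynolds' transport theorem.
The pressure drops out.
So does $\nabla u^\top$, because $\del_yu\cdot(-h_x,1)=\mdiv u=0$ on the beam.

\subsection{Estimates for the forms}

In the rest of this section, $k\ge1/N$ and $\|k\|_2+\|\dot k\|\le N$, the same holds for $k'$, and constants depend only on $N$, $L$ and $\gamma$.
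Put $|\psi|_*=\|\psi\|_1^{1/2}\|\psi\|_2^{1/2}$ and $\dot m_k(\psi,\phi)=\int_S\del_tB_k\nabla\psi\cdot\nabla\phi$.

\begin{lem}\label{lem:forms}
The forms $m_k$ and $a_k$ are equivalent inner products on $X$ and $V$, respectively.
For functions in $H^2(S)$,
\[
|c_k(\xi,\psi,\phi)|\le C|\xi|_*|\psi|_*\|\phi\|_2,\qquad
|e_k(\psi,\phi)|+|\dot m_k(\psi,\phi)|\le C\bigl(\|\psi\|_2|\phi|_*+|\psi|_*\|\phi\|_2\bigr).
\]
The differences $a_k-a_{k'}$, $c_k-c_{k'}$ and $e_k-e_{k'}$ obey the upper bounds for $a_k$, $c_k$ and $e_k$ with the extra factor $\|k-k'\|_2+\|\dot k-\dot k'\|$.
On $V$ we have
\begin{equation}\label{eq:reynolds}
\begin{aligned}
\dot m_k(\psi,\phi)&=e_k(\psi,\phi)+e_k(\phi,\psi)+\textstyle\int_\T\dot k\,v_\psi v_\phi,\\
c_k(\xi,\psi,\phi)+c_k(\xi,\phi,\psi)&=\textstyle\int_\T v_\xi v_\psi v_\phi .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Integrating $\del_x\int_0^1F^2\,\rd z$ in $x$ gives
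\begin{equation}\label{eq:aniso}
\sup_x\|F(x,\cdot)\|_{L^2(0,1)}^2\le C\|F\|\bigl(\|F\|+\|F_x\|\bigr).
\end{equation}
Hence $H^1(\T)$ acts by multiplication on $H^r(S)$ for $0\le r\le1$.
The matrix that sends $\nabla\psi$ to \eqref{eq:pullback}, its inverse, and $B_k$ are polynomials in $z$ whose coefficients are Lipschitz functions of $k$ with values in $H^1(\T)$.
With \eqref{eq:aniso} and the inequalities of Poincar\'e and Ladyzhenskaya, this gives the estimates for $m_k$, $a_k$, $c_k$ and $e_k$.
The coefficients of $\del_tB_k$ are bounded in $H^{-1}(\T)$.
They are paired with functions $\int_0^1z^i\,\del\psi\,\del\phi\,\rd z$, whose $H^1(\T)$-norms are estimated by \eqref{eq:aniso}.
The identities \eqref{eq:reynolds} are the transport theorem and the divergence theorem for smooth $k$, and they extend by continuity.
\end{proof}

\subsection{A scale of spaces and the added mass}

Let $\Lambda=(1-\del_x^2)^{1/2}$, and fix $\chi_0\in C_c^\infty([0,1))$ equal to $1$ near $0$.
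The lifting $\cL q=\chi_0((1-z)\Lambda)q$ satisfies
\begin{equation}\label{eq:lift}
\|\Lambda^r\del_z^i\cL q\|\le C\|q\|_{r+i-1/2},\qquad r\in\R,\quad i=0,1,2.
\end{equation}
Writing $\psi=\psi^\circ+\cL q_\psi$ identifies $X$ with $H_0^1(S)\times H^1(\T)$ and $D$ with $H^2_0\times H^3$.
We have $V=D$ if $\gamma>0$, and $V=H_0^2\times H^{3/2}$ if $\gamma=0$.

Let $\cB$ be the square root of the clamped bi-Laplacian on $L^2(S)$, so that its domain is $H_0^2$.
For $1\le r<\frac32$, the domain of $\cB^{r/2}$ is $H^r\cap H_0^1$; see \cite[Ch.~1, Thms.~11.5 and~11.6]{LM}.
Let $(\beta,\mu)=(\frac32,2)$ if $\gamma=0$, and $(\beta,\mu)=(\frac54,\frac72)$ if $\gamma>0$.
On pairs $(\psi^\circ,q_\psi)$ define
\[
\cA=\operatorname{diag}(\cB,\Lambda^\mu),\qquad \|\psi\|_{Y_r}^2=\|\cB^{(1+r)/2}\psi^\circ\|^2+\|q_\psi\|_{\beta+r\mu/2}^2,\quad |r|\le1 .
\]
Then $\|\psi\|_{Y_r}=\|\cA^{r/2}\psi\|_{Y_0}$, and $Y_0\subset X$, $Y_{1/5}\subset H^{6/5}(S)$ and $Y_1\subset V$.

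For $j\ge0$ let $\Pi_j$ be the spectral projection of $\cA$ for $[0,4^j]$, and let $X_j\subset D$ be its finite-dimensional range.
On functions of $x$, $\Pi_j$ denotes the same projection for $\Lambda^\mu$.
We have $\Pi_j\to I$ strongly on $X$, $V$, $D$ and $Y_r$.
Since $\|\psi\|_i\simeq\|\psi^\circ\|_i+\|q_\psi\|_{i-1/2}$ for $i=1,2$, the spectral theorem gives
\begin{equation}\label{eq:JB}
\sum_j4^j\|\psi-\Pi_j\psi\|_1^2\le C\|\psi\|_V^2,\qquad \|\phi\|_2\le C2^j\|\phi\|_1\quad(\phi\in X_j).
\end{equation}

Let $P_j$ be the $m_k$-orthogonal projection onto $X_j$.
For $R\in L^2(S)^2$, define $\Gamma_kR\in X$ by $m_k(\Gamma_kR,\phi)=\int_SR\cdot\nabla\phi$ for all $\phi\in X$.
Part (b) below says that a force on the fluid produces a smoother response of the beam.

\begin{lem}\label{lem:mass}
\begin{enumerate}[(a)]
\item $|m_k(\xi,\phi)|\le C\|\xi\|_{Y_{-1}}\|\phi\|_V$.
\item $\|P_j\Gamma_kR\|_{Y_0}\le C\|R\|$, $\|\Gamma_kR\|_{Y_{1/5}}\le C\|R\|_{1/5}$, and $\|\Gamma_kR\|_{1+r}\le C\|R\|_r$ for $0\le r\le1$.
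\item $\sum_j\bigl(4^j\|\psi-P_j\psi\|_1^2+\|P_j\psi-\Pi_j\psi\|_{Y_1}^2\bigr)\le C\|\psi\|_V^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have
\[
m_k(\xi,\phi)=-\int_S\xi^\circ\mdiv(B_k\nabla\phi)+\int_S\Lambda^{-1}\nabla\cL q_\xi\cdot\Lambda(B_k\nabla\phi)+\int_\T v_\xi v_\phi .
\]
By \eqref{eq:lift}, the first two terms are at most $C(\|\xi^\circ\|+\|q_\xi\|_{-1/2})\|\phi\|_2$.
We bound the third by $\|q_\xi\|_{1/2}\|q_\phi\|_{3/2}$ if $\gamma=0$, and by $\|q_\xi\|_{-1/2}\|q_\phi\|_{5/2}$ if $\gamma>0$.

(b) The function $\xi=P_j\Gamma_kR$ satisfies $m_k(\xi,\phi)=\int R\cdot\nabla\phi$ on $X_j$.
Taking $\phi=\xi$ gives $\|\xi\|_X\le C\|R\|$.
Taking $\phi=\cL\Lambda q_\xi$ then gives $\|v_\xi\|_{1/2}^2\le C\|R\|\|q_\xi\|_{3/2}$.
This proves the first claim.
Letting $j\to\infty$, we obtain for $\xi=\Gamma_kR$ the case $r=0$ of
\begin{equation}\label{eq:gain}
\|\xi\|_{1+r}+\|q_\xi\|_{3/2+r}\le C\|R\|_r .
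\end{equation}
Let $R\in H^1$ and let $k$ be smooth.
Difference quotients show that $\xi_x=\Gamma_k(R_x-\del_xB_k\nabla\xi)$.
By \eqref{eq:aniso}, $\|\del_xB_k\nabla\xi\|\le\eps\|\nabla\xi_x\|+C_\eps\|\nabla\xi\|$, so the case $r=0$ bounds $\|\xi_x\|_1+\|q_\xi\|_{5/2}$.
The equation $\mdiv(B_k\nabla\xi)=\mdiv R$ then bounds $\|\xi_{zz}\|$.
Approximating $k$ gives \eqref{eq:gain} for $r=1$, and interpolation gives it for $0\le r\le1$.
The $Y_{1/5}$-bound follows because $\beta+\frac\mu{10}\le\frac32+\frac15$.

(c) The beam velocity of $\psi-\Pi_j\psi$ is orthogonal to those of $X_j$.
Hence $P_j\psi-\Pi_j\psi=P_j\Gamma_k\bigl(B_k\nabla(\psi-\Pi_j\psi)\bigr)$.
Now use (b), \eqref{eq:JB}, and $\|\cdot\|_{Y_1}\le2^j\|\cdot\|_{Y_0}$ on $X_j$.
\end{proof}

\section{The linear stochastic problem}\label{sec:lin}

In this section the motion of the domain is prescribed.
Let $\tau\le N$ be a stopping time.
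A \emph{geometry} is an adapted process $k\ge1/N$ on $[0,\tau]$, weakly continuous in $H^2$, with $\|k\|_{\cK_\tau}\le N$, where
\[
\|k\|_{\cK_t}=\|k\|_{L^\infty(0,t;H^2)}+\|\dot k\|_{L^\infty(0,t;L^2)}+\|\dot k\|_{L^2(0,t;H^{1/2})}.
\]
Constants again depend only on $N$, $L$ and $\gamma$.
For negative times we extend $k$ by $k(0)$, and stream functions and vector fields by zero.
With $\Delta_\delta F(s)=F(s)-F(s-\delta)$, put
\begin{gather*}
[F]_{t,Y}^2=\int_0^\infty\!\!\int_0^t\|\Delta_\delta F(s)\|_Y^2\,\rd s\,\frac{\rd\delta}{\delta^{9/5}},\\
\|F\|_{\cR_t}=[F]_{t,H^{1/5}}+\|F\|_{L^{8/3}(0,t;H^{3/4})}+\|F\|_{L^2(0,t;H^1)},\\
\|\psi\|_{\cV_t}=\|\psi\|_{L^2(0,t;V)}+\|\nabla\psi\|_{\cR_t},\qquad \|Z\|_{\cZ_t}=\sup_{[0,t]}|Z|+\|\psi\|_{\cV_t}.
\end{gather*}
Up to a constant, $[F]_{t,Y}$ is the seminorm of $H^{2/5}(-\infty,t;Y)$.
As long as it is finite, $\|\psi\|_{\cV_t}$ is continuous in $t$, and it vanishes at $t=0$.

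\subsection{It\^o formula and regularity in time}

Step~1 below is a sharp form, in our setting, of the additional regularity of the displacement found by Muha and Schwarzacher \cite{MS}; see also \cite{BM,Liu}.

\begin{prop}\label{prop:ito}
Let $k$ be a geometry, and let $Z=(\psi,h)$ be adapted and weakly continuous in $X\times H^2$.
Suppose that
\begin{equation}\label{eq:lin0}
\rd\,m_k(\psi,\phi)+b(h,\phi)\,\rd t=\langle F,\phi\rangle\,\rd t+\langle\Sigma\,\rd W,\phi\rangle\quad(\phi\in D),\qquad \del_th=v_\psi-v_K,
\end{equation}
with progressively measurable $F$, $\Sigma$, $K$, and that almost surely
\[
\cN=\sup_{[0,\tau]}|Z|^2+\int_0^\tau\bigl(\|\psi\|_V^2+\|F\|_{V'}^2+\|\Sigma\|_{X'}^2+\|K\|_{Y_1}^2\bigr)\rd t<\infty .
\]
Then $\|b(h,\cdot)\|_{L^2(0,\tau;Y_1')}^2+\|\psi\|_{\cV_\tau}^2$ is almost surely finite and has expectation at most $C\,\E\cN$.
Moreover, $Z$ has continuous paths, and
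\begin{equation}\label{eq:ito}
\rd\cE_k(Z)=\bigl[2\langle F,\psi\rangle-\dot m_k(\psi,\psi)-2b(h,K)+|\Sigma|_k^2\bigr]\rd t+2\langle\Sigma\,\rd W,\psi\rangle .
\end{equation}
\end{prop}

\begin{proof}
By localization we may assume $\E\cN<\infty$.

\emph{Step 1: the elastic force.}
If $\gamma>0$, then $\|b(h,\cdot)\|_{Y_1'}\le C\|h\|_2$.
If $\gamma=0$, we need a bound for $h$ in $L^2H^{5/2}$.
Test \eqref{eq:lin0} with $\phi=\cL p$, where $p$ has mean zero and $-p_x=|\del_x|\Pi_jh$.
This test function is absolutely continuous with values in $X_j$, and $b(h,\phi)=\||\del_x|^{5/2}\Pi_jh\|^2$.
By \eqref{eq:lift},
\[
\|\phi\|_V\le C\|h\|_2,\qquad |m_k(\psi,\del_t\phi)|\le C\|\psi\|_V\|\del_th\|_{1/2}.
\]
The product rule therefore gives $\E\int_0^\tau b(h,\phi)\,\rd t\le C\,\E\cN$, and we let $j\to\infty$.

\emph{Step 2: the It\^o formula.}
The Gram matrix of $m_k$ on $X_j$ is Lipschitz in time.
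Hence $P_j\psi$ is a finite-dimensional It\^o process, say $\rd P_j\psi=A_j\,\rd t+\Sigma_j\,\rd W$.
For $\phi\in X_j$ we have $m_k(\Sigma_j\,\cdot\,,\phi)=\langle\Sigma\,\cdot\,,\phi\rangle$ and
\begin{equation}\label{eq:drift}
m_k(A_j,\phi)=\langle F,\phi\rangle-b(h,\phi)-\dot m_k(P_j\psi,\phi).
\end{equation}
It follows that $\cE_k(P_j\psi,\Pi_jh)$ has martingale part $2\langle\Sigma\,\rd W,P_j\psi\rangle$ and drift
\[
2\langle F,P_j\psi\rangle-\dot m_k(P_j\psi,P_j\psi)-2b(h,P_j\psi-\Pi_j\psi+\Pi_jK)+\|\Sigma_j\|_{(X,m_k)}^2 .
\]
By Lemma~\ref{lem:mass}(c), $P_j\psi-\Pi_j\psi\to0$ in $L^2Y_1$, and so $P_j\psi\to\psi$ in $L^2V$.
Also $P_j\psi(t)\to\psi(t)$ in $X$, boundedly and for every $t$.
By Step~1, the integrals converge uniformly in time, in probability, and we obtain \eqref{eq:ito}.
In particular $\cE_k(Z)$ is continuous.
Since $Z$ is weakly continuous and $B_k$ is continuous with values in $L^\infty$, the process $Z$ is continuous.

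\emph{Step 3: regularity in time.}
Let $G=F-b(h,\cdot)-\dot m_k(\psi,\cdot)$, so that $\E\|G\|_{L^2Y_1'}^2\le C\,\E\cN$.
For $\phi\in X_j$, Lemmas~\ref{lem:forms} and~\ref{lem:mass}(c) and \eqref{eq:JB} give
\[
|\dot m_k(\psi-P_j\psi,\phi)|\le C2^{j/2}\|\psi\|_V\|\phi\|_1 .
\]
Take $\phi=P_j\Gamma_k\nabla A_j$ in \eqref{eq:drift}.
The left-hand side becomes $\|\nabla A_j\|^2$, and Lemma~\ref{lem:mass}(b) yields
\[
\|\nabla A_j\|\le C\|G\circ\Pi_j\|_{Y_0'}+C2^{j/2}\|\psi\|_V .
\]
By the spectral theorem, $\sum_j4^{-j}\|G\circ\Pi_j\|_{Y_0'}^2\le C\|G\|_{Y_1'}^2$.
Put $d_j=\nabla(P_j-P_{j-1})\psi$, where objects with index $-1$ are zero, and
\[
\eps_j^2=\E\|d_j(0)\|^2+\E\int_0^\tau\bigl(4^j\|d_j\|^2+4^{-j}\|\nabla(A_j-A_{j-1})\|^2+\|\Sigma_j-\Sigma_{j-1}\|_X^2\bigr)\rd t .
\]
Then $\sum_j\eps_j^2\le C\,\E\cN$, by the bounds above, Lemma~\ref{lem:mass}(c) and the mutual orthogonality of the projections $P_j-P_{j-1}$.

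We use the equation for $d_j$ and It\^o's isometry when $\delta\le4^{-j}$, and the triangle inequality otherwise.
This gives
\[
\E\int_0^\tau\|\Delta_\delta d_j\|^2\,\rd s\le C\eps_j^2\min(\delta,4^{-j}),\qquad\text{so}\qquad \E[d_j]_{\tau,L^2}^2\le C4^{-j/5}\eps_j^2 .
\]
By \eqref{eq:JB} and real interpolation, $\|\sum_j\nabla\phi_j\|_{1/5}^2\le C\sum_j4^{j/5}\|\nabla\phi_j\|^2$ whenever $\phi_j\in X_j$.
Hence $\E[\nabla\psi]_{\tau,H^{1/5}}^2\le C\,\E\cN$.
Finally, $L^\infty L^2\cap L^2H^1\subset L^{8/3}H^{3/4}$.
\end{proof}

\subsection{Perturbations of the mass}

The next lemma is pathwise.
It constructs the corrector mentioned in the introduction.

\begin{lem}\label{lem:corr}
Let $k$ and $k'$ be geometries.
\begin{enumerate}[(a)]
\item $\|(B_k-B_{k'})F\|_{\cR_\tau}\le C\|k-k'\|_{\cK_\tau}\|F\|_{\cR_\tau}$.
\item Let $R\in C([0,\tau];L^2)$ with $\|R\|_{\cR_\tau}<\infty$, and put
\[
\xi=\Gamma_kR,\qquad Q(t)=\int_0^t\cA\,\mathrm e^{-(t-s)\cA}\xi(s)\,\rd s,\qquad K=\xi-Q .
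\]
Then $\del_tQ=\cA K$, $K\in C([0,\tau];X)$, and
\[
\sup_{[0,\tau]}\|K\|_X+\|K\|_{L^2Y_1}+\|K\|_{\cV_\tau}+\|Q\|_{L^2H^2}\le C\Bigl(\sup_{[0,\tau]}\|R\|+\|R\|_{\cR_\tau}\Bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The coefficients $w\in\{k,k_x,1/k,k_x^2/k\}$ of $B_k$ satisfy
\[
M(w):=\|w\|_{L^\infty H^1}+\|\del_tw\|_{L^4H^{-3/4}}\le C,
\]
because $\dot k\in L^4H^{1/4}$ and $H^1(\T)$ multiplies $H^{-3/4}(\T)$.
For the same reason $M(w-w')\le C\|k-k'\|_{\cK_\tau}$.
Interpolating between $H^1$ and $H^{-3/4}$, with weight $\frac{16}{35}$ on the latter, gives
\[
\|\Delta_\delta w\|_{L^8(0,\tau;H^{1/5})}\le C\min(\delta,1)^{16/35}M(w).
\]
Next, $\|wF\|_{1/5}\le C\|w\|_{1/5}\|F\|_{3/4}$.
For the regularity in $x$, this holds since $H^{3/4}(\T)$ multiplies $H^{1/5}(\T)$.
For that in $z$, it holds since $H^{3/4}(S)\subset H^{11/20}_xH^{1/5}_z\subset L^\infty_xH^{1/5}_z$.
As $\frac{16}{35}>\frac25$, we conclude that
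\begin{equation}\label{eq:mult}
\int_0^\infty\!\!\int_0^\tau\|(\Delta_\delta w)F\|_{1/5}^2\,\rd s\,\frac{\rd\delta}{\delta^{9/5}}\le CM(w)^2\|F\|_{L^{8/3}H^{3/4}}^2 .
\end{equation}
Now (a) follows from $\Delta_\delta(wF)=w(\cdot-\delta)\Delta_\delta F+(\Delta_\delta w)F$, applied to $w-w'$.

(b) We have $\Delta_\delta\xi=\Gamma_{k(\cdot-\delta)}\bigl(\Delta_\delta R-(\Delta_\delta B_k)\nabla\xi\bigr)$.
Lemma~\ref{lem:mass}(b) and \eqref{eq:mult} thus give
\[
[\xi]_{\tau,Y_{1/5}}+\|\xi\|_{L^2H^2}\le C\|R\|_{\cR_\tau}.
\]
Extend $\xi$ by even reflection about $\tau$.
The extension has compact support, and its $H^{2/5}(\R;Y_{1/5})$-seminorm is at most $C[\xi]_{\tau,Y_{1/5}}$.
The values of $Q$ and $K$ on $[0,\tau]$ do not change.

Consider the components along an eigenvector of $\cA$ with eigenvalue $\alpha$.
Their Fourier transforms in time are $\hat K(\nu)=\frac{i\nu}{i\nu+\alpha}\hat\xi(\nu)$ and $\hat Q(\nu)=\frac{\alpha}{i\nu+\alpha}\hat\xi(\nu)$.
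Hence
\[
|\hat K|\le|\hat\xi|,\qquad \alpha^{1/2}|\hat K|\le\alpha^{1/10}|\nu|^{2/5}|\hat\xi|,\qquad \|\hat Q\|_{L^1}\le C\alpha^{1/10}\bigl\||\nu|^{2/5}\hat\xi\bigr\|_{L^2}.
\]
The last bound is the Cauchy-Schwarz inequality, and it uses $\frac25<\frac12$.
Summing squares over the eigenvectors bounds $[K]_{\tau,Y_{1/5}}$, $\|K\|_{L^2Y_1}$ and the norm of $Q$ in $C([0,\tau];Y_0)$.
Since $\xi$ is continuous in $X$ with $\|\xi\|_X\le C\|R\|$, the claim follows.
\end{proof}

We now consider, for $\phi\in D$, the problem
\begin{equation}\label{eq:lin}
\begin{gathered}
\rd\Bigl[m_k(\psi,\phi)+\int_SR\cdot\nabla\phi\Bigr]+\bigl[(a_k-e_k)(\psi,\phi)+b(h,\phi)\bigr]\rd t=\langle F,\phi\rangle\,\rd t+\langle\Sigma\,\rd W,\phi\rangle,\\
\del_th=v_\psi,\qquad Z(0)=Z_0 .
\end{gathered}
\end{equation}
The data are progressively measurable, with $R\in C([0,\tau];L^2)$ and $R(0)=0$.
Solutions are understood as in Definition~\ref{def:sol}, without the sign condition on $h$.

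\begin{prop}\label{prop:lin}
Let $k$ be a geometry, and suppose that
\[
I=\E\Bigl[|Z_0|^2+\int_0^\tau\bigl(\|F\|_{V'}^2+\|\Sigma\|_{X'}^2\bigr)\rd t+\sup_{[0,\tau]}\|R\|^2+\|R\|_{\cR_\tau}^2\Bigr]<\infty .
\]
Then every solution of \eqref{eq:lin} is continuous and satisfies $\E\|Z\|_{\cZ_\tau}^2\le CI$.
If $R=0$, a solution exists.
\end{prop}

\begin{proof}
Take $Q$ and $K$ from Lemma~\ref{lem:corr}(b); they are adapted.
We have $\int R\cdot\nabla\phi=m_k(K+Q,\phi)$, and mollification in time shows that
\[
\del_t\,m_k(Q,\phi)=m_k(\cA K,\phi)+\dot m_k(Q,\phi).
\]
So $\tilde\psi=\psi+K$ and $h$ solve \eqref{eq:lin0} with the force $\tilde F-(a_k-e_k)(\tilde\psi,\cdot)$, where
\[
\tilde F=F+(a_k-e_k)(K,\cdot)-m_k(\cA K,\cdot)-\dot m_k(Q,\cdot).
\]
Lemmas~\ref{lem:forms}, \ref{lem:mass}(a) and~\ref{lem:corr}(b) give $\E\|\tilde F\|_{L^2V'}^2\le CI$.
Let $\cN$ be the quantity of Proposition~\ref{prop:ito} for this equation.
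By stopping, we may assume $\E\cN<\infty$.

In \eqref{eq:ito} we have $|(2e_k-\dot m_k)(\tilde\psi,\tilde\psi)|\le a_k(\tilde\psi,\tilde\psi)+C\|\tilde\psi\|_X^2$, and the mean of $h$ is constant.
The inequalities of Burkholder-Davis-Gundy and Gronwall, followed by Proposition~\ref{prop:ito}, yield
\[
\E\cN\le CI+C\,\E\int_0^\tau|b(h,K)|\,\rd t\le CI+C(\E\cN)^{1/2}I^{1/2}.
\]
Hence $\E\cN\le CI$.
Proposition~\ref{prop:ito} and the bounds for $K$ now give the first claim.

If $R=0$, stop $k$ at $\tau$ and extend $F$ and $\Sigma$ by zero.
The Galerkin system in $X_j$ with initial value $\Pi_jZ_0$ is a linear stochastic differential equation with bounded coefficients.
Its solutions obey the same energy estimate with $K=0$, uniformly in $j$.
By linearity, a weak limit satisfies \eqref{eq:lin} for almost all $(t,\omega)$.
The equation provides a version of $m_k(\psi,\cdot)$ that is continuous in $D'$ and bounded in $X'$, and hence a weakly continuous version of $Z$.
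\end{proof}

\section{Local-in-time well-posedness}\label{sec:loc}

\begin{thm}\label{thm:loc}
Let $\gamma\ge0$ and $Z_0\in X\times H^2$ with $h_0>0$, and assume \eqref{eq:N}.
There are a stopping time $\tau^*>0$ and a continuous process $Z$ on $[0,\tau^*)$ which is a solution up to each of a sequence of stopping times increasing to $\tau^*$.
Every solution is a restriction of $Z$.
Almost surely on $\{\tau^*<\infty\}$,
\begin{equation}\label{eq:blowup}
\sup_{t<\tau^*}\bigl(|Z(t)|+\|1/h(t)\|_{L^\infty}\bigr)+\int_0^{\tau^*}\|\psi\|_V^2\,\rd t=\infty .
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: contraction.}
Splitting $\Omega$ into $\frF_0$-events, we may assume that $|Z_0|$ and $\|1/h_0\|_{L^\infty}$ are bounded.
Constants depend on these bounds but not on the small number $\eps>0$.
Put
\[
\ell_t(Z)=\sup_{[0,t]}|Z-Z_0|+\|\psi\|_{\cV_t},\qquad \tau_{-1}=\inf\Bigl\{t:\int_0^t\lambda\ge\eps\Bigr\}\le\eps .
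\]
Let $Z^0$ solve \eqref{eq:lin} on $[0,\tau_{-1}]$ with $k\equiv h_0$ and $R=F=\Sigma=0$.
Given $Z^n$ on $[0,\tau_{n-1}]$, let $\tau_n=\tau_{n-1}\wedge\inf\{t:\ell_t(Z^n)\ge\eps\}$.
Then $\tau_n>0$, and $h^n$ is a geometry on $[0,\tau_n]$, with $N$ independent of $n$ and $\eps$.
Let $Z^{n+1}$ solve \eqref{eq:lin} there with
\[
k=h^n,\qquad R=0,\qquad F=F^n:=c_{h^n}(\psi^n,\psi^n,\cdot),\qquad \Sigma=\Sigma(Z^n).
\]
For $n\ge1$, the difference $Z^{n+1}-Z^n$ solves \eqref{eq:lin} with $k=h^n$, zero initial value, and
\begin{gather*}
R=(B_{h^n}-B_{h^{n-1}})\nabla\psi^n,\qquad \Sigma=\Sigma(Z^n)-\Sigma(Z^{n-1}),\\
F=F^n-F^{n-1}-(a_{h^n}-a_{h^{n-1}}-e_{h^n}+e_{h^{n-1}})(\psi^n,\cdot).
\end{gather*}
Let $r_n=\|Z^n-Z^{n-1}\|_{\cZ_{\tau_{n-1}}}$, so that $\|h^n-h^{n-1}\|_{\cK_{\tau_n}}\le Cr_n$.
On $[0,\tau_n]$ we have $\|\psi^i\|_{\cV_{\tau_n}}\le\eps$ and $\int|\psi^i|_*^4\le C\eps^2$ for $i=n-1,n$.
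Lemmas~\ref{lem:forms} and~\ref{lem:corr}(a) and \eqref{eq:N} therefore give
\[
\|R\|_{\cR_{\tau_n}}+\|F\|_{L^2V'}+\|\Sigma\|_{L^2X'}\le C\eps^{1/2}r_n .
\]
Moreover $\|h^n-h^{n-1}\|\le C\eps r_n$, so $\|R\|\le C\|h^n-h^{n-1}\|_{7/4}\le C\eps^{1/8}r_n$.
Proposition~\ref{prop:lin} yields $\E r_{n+1}^2\le C\eps^{1/4}\E r_n^2$.
We fix $\eps$ with $C\eps^{1/4}\le\frac12$.
Then $\sum_nr_n<\infty$ almost surely.

\emph{Step 2: existence.}
We show that $\tau=\inf_n\tau_n$ is positive, by an argument in the spirit of \cite{GZ}.
For a fixed path, choose $n_0$ with $\sum_{n>n_0}r_n<\eps/2$, and then $t_0\in(0,\tau_{n_0}]$ with $\ell_{t_0}(Z^{n_0})<\eps/2$.
By induction, $\ell_{t_0}(Z^n)<\eps$ and $\tau_n\ge t_0$ for all $n\ge n_0$.
So $\tau>0$.
The sequence $Z^n$ converges in $\cZ_\tau$, and its limit is a solution on $[0,\tau]$.

\emph{Step 3: uniqueness.}
After localization, Proposition~\ref{prop:ito} applies to any solution with $k=h$.
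Thus every solution is continuous and has finite $\cV_t$-norm.
Given two solutions $Z$ and $Z'$, let $\rho$ be the first time at which $\ell_t(Z)$, $\ell_t(Z')$ or $\int_0^t\lambda$ reaches $\eps$, or one of the solutions ends.
The estimates of Step~1 give $\E\|Z-Z'\|_{\cZ_\rho}^2\le\frac12\E\|Z-Z'\|_{\cZ_\rho}^2$, so $Z=Z'$ on $[0,\rho]$.
Restarting this argument at the first time the solutions separate shows that they agree as long as both exist.

\emph{Step 4: continuation.}
By uniqueness, the set of lifetimes of solutions is closed under maxima.
Let $\tau^*$ be its essential supremum.
Every lifetime is less than $\tau^*$, since we can restart at it.
Let $\rho_N$ be the minimum of $\tau^*$ and the first time at which $t+|Z(t)|+\|1/h(t)\|_{L^\infty}+\int_0^t\|\psi\|_V^2\ge N$.
The integrals in \eqref{eq:weak} extend continuously to $[0,\rho_N]$.
Hence $Z$ extends to a weakly continuous solution on this closed interval.
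So $\rho_N<\tau^*$ for all $N$, which is \eqref{eq:blowup}.
\end{proof}

\section{Global-in-time well-posedness}\label{sec:glob}

\begin{thm}\label{thm:main}
Let $\gamma\ge0$, let $Z_0\in X\times H^2$ be $\frF_0$-measurable with $h_0>0$, and assume \eqref{eq:N}.
If $\gamma>0$, let $h_0\in H^3$.
\begin{enumerate}[(a)]
\item Problem \eqref{eq:FSI} has a unique global solution in the sense of Definition~\ref{def:sol}.
Almost surely, for all $T<\infty$,
\[
Z\in C([0,T];X\times H^2),\qquad \psi\in L^2(0,T;V),\qquad \min_{[0,T]\times\T}h>0 .
\]
\item Let $\gamma>0$, $\psi_0\in V$ and $h_0\in H^4$.
Suppose that along the solution $\langle\Sigma\,\cdot\,,\phi\rangle=m_h(G\,\cdot\,,\phi)$, where $\int_0^T\|G\|_V^2\,\rd t<\infty$ almost surely.
Then almost surely
\[
\psi\in C([0,T];V)\cap L^2(0,T;H^3(S)),\qquad h\in H^1(0,T;H^4).
\]
In particular $u\in C_tH^1\cap L^2_tH^2$ after pull-back to $S$, and $\del_th\in C_tH^2\cap L^2_tH^4$.
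\end{enumerate}
\end{thm}

The hypothesis in (b) says that the solenoidal projection of $(f,g)$ lies in $H^1\times H^2$ and satisfies the no-slip conditions.
It is the counterpart of the compatibility condition in \cite{BHR}.
Together with \eqref{eq:N}, it holds for instance if $G$ has finitely many components $h\phi_n+c_n\psi$, with smooth $\phi_n\in V$ and $c_n\in\R$.

\subsection{Basic energy estimate}

We use the following consequence of the maximal inequality for nonnegative supermartingales.
Let $U\ge0$ be continuous, with $\rd U\le\alpha U\,\rd t+\rd M$ for a local martingale $M$.
Then
\begin{equation}\label{eq:super}
\bP\Bigl(\sup_t\,\mathrm e^{-\int_0^t\alpha}U(t)\ge r\,\Big|\,\frF_0\Bigr)\le U(0)/r .
\end{equation}
Write $\cE=\cE_h(Z)$ and $\cD=a_h(\psi,\psi)$.
Since $\del_th=v_\psi$, the identities \eqref{eq:reynolds} give $2e_h(\psi,\psi)+2c_h(\psi,\psi,\psi)=\dot m_h(\psi,\psi)$.
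So \eqref{eq:ito} becomes the energy identity
\[
\rd\cE+2\cD\,\rd t=|\Sigma|_h^2\,\rd t+2\langle\Sigma\,\rd W,\psi\rangle .
\]
Applying \eqref{eq:super} to $U=1+\cE+2\int_0^t\cD$ and $\alpha=\lambda$, we find that almost surely
\begin{equation}\label{eq:energy}
\sup_{t<\tau^*\wedge T}\cE+\int_0^{\tau^*\wedge T}\cD\,\rd t<\infty\qquad\text{for all }T<\infty .
\end{equation}

\subsection{Estimate for the distance to the bottom}

Fix $N$ and $0<\delta<1/N$.
Let $\Omega_N\in\frF_0$ be the event on which $\cE(0)$, $\|h_0\|_2$, $\|1/h_0\|_{L^\infty}$ and, if $\gamma>0$, also $\|h_0\|_3$ are at most $N$.
Let $\rho$ be the first time at which $t+\cE+\int_0^t\cD\ge N$ or $\min h\le\delta$.
Then $\rho<\tau^*$ by \eqref{eq:blowup}.
We work on $\Omega_N$ and $[0,\rho]$.
In this subsection, constants depend on $N$, $L$ and $\gamma$, but \emph{not} on $\delta$.

Write $q=q_\psi$, $v=\del_th=-q_x$ and $\cS=\int_\T h^{-1}$.
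Since $\|h\|_2\le C$, we have $0<h(x\pm r)\le h(x)\pm rh_x(x)+Cr^{3/2}$ for $r>0$.
We use this with $r=h(x)^{2/3}$, and also at a minimum point, to recover the bounds (cf.\ \cite{GH,Liu})
\begin{equation}\label{eq:slope}
|h_x|\le Ch^{1/3},\qquad 1+(\min h)^{-1/3}\le C\cS .
\end{equation}
Since $u=0$ on the bottom, integration along vertical lines gives
\begin{equation}\label{eq:column}
\int_{\cF_h}\frac{|u|^2}{h^2}+\int_\T\Bigl(\frac{q^2}{h^3}+\frac{v^2}{h}\Bigr)\le C\cD .
\end{equation}
Let $\chi(z)=3z^2-2z^3$.
We will test \eqref{eq:weak} with $\phi=\varphi(t,x)\chi(z)$, where $\varphi$ approximates $h_x$.
Put
\[
\cC=\|\varphi_{xx}\|^2+\int_\T\frac{(\varphi-h_x)^2}{h^3}.
\]

\begin{lem}\label{lem:multiplier}
If $\gamma>0$, let $\varphi=\Pi_jh_x$ with $j$ large in terms of $N$ and $\delta$.
If $\gamma=0$, let $\varphi$ solve
\begin{equation}\label{eq:phi}
\varphi+\eps h^3\del_x^4\varphi=h_x
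\end{equation}
with $\eps\in(0,1)$ small in terms of $N$.
Then $\varphi\in C^1([0,\rho];H^3)$ is adapted, and
\begin{gather*}
b(h,\phi)\ge\cC-1,\qquad \|\varphi\|_1\le C,\\
\|\varphi_t\|\le C(\cD+\cC)^{1/2},\qquad \Bigl|\int_\T v\varphi_{tx}\Bigr|\le C\cD^{1/2}(\cD+\cC)^{1/2}.
\end{gather*}
\end{lem}

\begin{proof}
If $\gamma>0$, then $b(h,\phi)=\|\varphi_{xx}\|^2$ and $\|v\|_2^2\le C\cD$.
It suffices to take $j$ so large that $\|(I-\Pi_j)h_x\|^2\le\delta^3$.

Let $\gamma=0$.
Equation \eqref{eq:phi} reads $(\eps\del_x^4+h^{-3})\varphi=-\frac12(h^{-2})_x$.
The operator on the left is an isomorphism from $H^3$ to $H^{-1}$, and $h^{-2},h^{-3}\in C^1_tL^2$.
Hence $\varphi\in C^1_tH^3$, and \eqref{eq:phi} gives $\varphi(t)\in H^5$.
Moreover
\[
b(h,\phi)=\int h_x\,\del_x^4\varphi=\|\varphi_{xx}\|^2+\eps\int h^3(\del_x^4\varphi)^2=\|\varphi_{xx}\|^2+\frac1\eps\int\frac{(\varphi-h_x)^2}{h^3}\ge\cC .
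\]

For $\eta\in H^2(\T)$ put $n(\eta)^2=\|\eta\|^2+\|h^{3/2}\eta_{xx}\|^2$.
We claim that
\begin{equation}\label{eq:weighted}
\|h^{3/4}\eta_x\|^2+\|h\eta^2\|_{L^\infty}\le C\|\eta\|\,n(\eta).
\end{equation}
Indeed, $\int h^{3/2}\eta_x^2=-\int h^{3/2}\eta\eta_{xx}-\frac32\int h^{1/2}h_x\eta\eta_x$, and $h^{1/2}|h_x|\le Ch^{3/4}$ by \eqref{eq:slope}.
This bounds the first term, and the embedding $W^{1,1}\subset L^\infty$ then bounds the second.
By \eqref{eq:slope} and \eqref{eq:weighted},
\[
\eps\int\bigl(|(h^3)_x\eta_x|+|(h^3)_{xx}\eta|\bigr)|\eta_{xx}|\le C\eps\|\eta\|^{1/2}n(\eta)^{3/2}.
\]
We fix $\eps$ so small that, by Young's inequality,
\begin{equation}\label{eq:comm}
\eps\int\bigl(2|(h^3)_x\eta_x|+|(h^3)_{xx}\eta|\bigr)|\eta_{xx}|\le\tfrac12\bigl(\|\eta\|^2+\eps\|h^{3/2}\eta_{xx}\|^2\bigr).
\end{equation}

Testing \eqref{eq:phi} with $-\varphi_{xx}$ gives, for $\eta=\varphi_x$,
\[
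\|\eta\|^2+\eps\int(h^3\eta_x)_x\,\eta_{xx}=\int h_{xx}\eta .
\]
So $\|\varphi_x\|\le C$ by \eqref{eq:comm}.
Since $\int\varphi h^{-3}=0$, the function $\varphi$ has a zero, and $\|\varphi\|_1\le C$ follows.

Now let $\eta=\varphi_t$, which solves $\eta+\eps h^3\del_x^4\eta=-q_{xx}+3v(\varphi-h_x)/h$.
Testing with $\eta$ and using \eqref{eq:column} gives
\[
\|\eta\|^2+\eps\int(h^3\eta)_{xx}\,\eta_{xx}\le C\cD^{1/2}n(\eta)+3\|v\|\,\cC^{1/2}\|h\eta^2\|_{L^\infty}^{1/2}.
\]
By \eqref{eq:weighted} and \eqref{eq:comm}, $n(\varphi_t)\le C(\cD+\cC)^{1/2}$.
Finally, $|\int v\varphi_{tx}|=|\int q\,\varphi_{txx}|\le C\cD^{1/2}n(\varphi_t)$.
\end{proof}

\begin{prop}\label{prop:dist}
For all $r>0$, we have $\bP\bigl(\Omega_N\cap\{\sup_{[0,\rho]}(\cS+\frac\gamma2\|\varphi_{xx}\|^2)>r\}\bigr)\le C/r$.
\end{prop}

\begin{proof}
Since $\phi\in C^1([0,\rho];D)$, the product rule and \eqref{eq:weak} give
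\begin{equation}\label{eq:tested}
\rd\,m_h(\psi,\phi)+\bigl[a_h(\psi,\phi)+b(h,\phi)\bigr]\rd t=\bigl[m_h(\psi,\phi_t)+e_h(\psi,\phi)+c_h(\psi,\psi,\phi)\bigr]\rd t+\rd M
\end{equation}
with a local martingale $M$.
Let $\Psi$ and $\Phi=\varphi\chi(y/h)$ be the stream functions of $u$ and $u_h\phi$ on $\cF_h$, and put $J^2=\int_{\cF_h}(\Phi_{xy}^2+\Phi_{xx}^2)$.

\emph{Step 1: the bound $J^2\le C(\cC+\cS^2)$.}
Put
\[
I_1=\int\frac{\varphi_x^2}{h},\qquad I_2=\int\frac{\varphi^4}{h^3},\qquad I_3=\int\frac{\varphi^2h_x^2}{h^3}.
\]
Differentiating $\Phi$ and using $\|h\|_2\le C$ gives $J^2\le C(\cC+I_1+I_3+\|\varphi^2/h\|_{L^\infty})$.
We have $I_1\le\|\varphi_x\|_{L^\infty}^2\cS\le C\cC^{1/2}\cS$.
Since $\varphi$ is bounded, an integration by parts yields
\[
I_2=\frac32\int\frac{\varphi^2\varphi_x}{h^2}+\int\frac{\varphi^3(\varphi-h_x)}{h^3}\le CI_2^{1/2}(I_1+\cC)^{1/2}.
\]
Hence $I_3\le2I_2+C\cC\le C(I_1+\cC)$.
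Finally, $\|\varphi^2/h\|_{L^\infty}\le C\|\varphi^2/h\|_{W^{1,1}}\le C(\cS+I_1+I_3)$.
This proves the bound.

\emph{Step 2: the viscous term.}
We have $\Phi_{yyy}=-12\varphi/h^3$, and $\Psi_y$ vanishes on both walls.
Also $\del_t\cS=2\int qh_x/h^3$.
Therefore
\[
\int_{\cF_h}\Psi_{yy}\Phi_{yy}=12\int\frac{q\varphi}{h^3}=6\,\del_t\cS+12\int\frac{q(\varphi-h_x)}{h^3}.
\]
Moreover $\gamma b(v,\phi)=\frac\gamma2\del_t\|\varphi_{xx}\|^2$.
By \eqref{eq:column},
\[
\bigl|a_h(\psi,\phi)-\del_t\bigl(6\cS+\tfrac\gamma2\|\varphi_{xx}\|^2\bigr)\bigr|\le C\cD^{1/2}(\cC^{1/2}+J).
\]

\emph{Step 3: the inertial terms.}
Green's formula and $\mdiv(B_h\nabla\psi)=h\Delta\Psi$ give
\begin{align*}
m_h(\psi,\phi_t)&=-\int_{\cF_h}\Delta\Psi\,\varphi_t\,\chi(y/h)+\int_\T h_xv\varphi_t-\int_\T v\varphi_{tx},\\
e_h(\psi,\phi)&=\int_{\cF_h}\Delta\Psi\,\frac yh\,\chi'(y/h)\,\frac{v\varphi}h .
\end{align*}
By Lemma~\ref{lem:multiplier} and \eqref{eq:column}, both are bounded by $C\cD^{1/2}(\cD+\cC)^{1/2}$.
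Extend $u$ by zero to $\{-1<y<h\}$, a domain that is uniformly bi-Lipschitz equivalent to $S$.
Ladyzhenskaya's inequality there gives $\|u\|_{L^4}^2\le C\cD^{1/2}$.
Since $|\Phi_{yy}|\le C/h^2$, we obtain $|c_h(\psi,\psi,\phi)|\le C\cD+C\cD^{1/2}J$.

\emph{Step 4: conclusion.}
By Step~1, the bounds in Steps~2 and~3 add up to at most $\cC+C(1+\cD)\cS$.
The term $\cC$ is absorbed by $b(h,\phi)$.
Furthermore $m_h(\phi,\phi)\le C\cS$, so $|m_h(\psi,\phi)|\le C\cS^{1/2}$.
For a suitable constant $C_0$ we thus have
\[
U:=6\cS+\tfrac\gamma2\|\varphi_{xx}\|^2+m_h(\psi,\phi)+C_0\ge\cS+\tfrac\gamma2\|\varphi_{xx}\|^2,
\]
and \eqref{eq:tested} gives $\rd U\le C(1+\cD)U\,\rd t+\rd M$.
Since $U(0)\le C$ and $\int_0^\rho(1+\cD)\le N$, the claim follows from \eqref{eq:super}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of part (a)]
By Proposition~\ref{prop:dist} and \eqref{eq:slope},
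\[
\bP\bigl(\Omega_N\cap\{\min h(\rho)\le\delta\}\bigr)\le C\delta^{1/3}.
\]
Let $\delta\to0$ and then $N\to\infty$.
In view of \eqref{eq:energy}, $h$ is almost surely bounded away from zero on $[0,\tau^*\wedge T)$ for every $T$.
Then $\cE$ and $\cD$ control $\|\psi\|_X^2$ and $\|\psi\|_V^2$, so \eqref{eq:blowup} forces $\tau^*=\infty$.
The remaining claims are contained in Theorem~\ref{thm:loc}.
\end{proof}

If $\gamma>0$, we may first let $j\to\infty$ in Proposition~\ref{prop:dist}.
The same argument then shows that $h\in L^\infty(0,T;H^3)$ almost surely.

\begin{proof}[Proof of part (b)]
Let $V_2=\{\xi\in V\cap H^3(S):v_\xi\in H^4\}$, and let $k$ and $1/k$ be bounded in $H^3$.
We claim that $\xi\in V$ lies in $V_2$ if and only if $a_k(\xi,\cdot)\in X'$, with uniformly equivalent norms.
One direction is Green's formula.
For the other, $u=u_k\xi$ solves the stationary Stokes system in $\cF_k$ with a force $F\in L^2$ and boundary values $v_\xi\mathrm e_2$ and $0$.
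Hence $\|u\|_{H^2}+\|\pi\|_{H^1/\R}\le C(\|F\|_{L^2}+\|v_\xi\|_{3/2})$; see \cite[Lemma~1]{GH}.
The normal stress is therefore in $L^2$, and so is $\gamma\del_x^4v_\xi$.
This proves the claim.

As in \cite{BHR}, we now subtract a stochastic convolution.
Let $A$ be the self-adjoint operator on $(X,m_1)$ associated with $a_1$.
Its domain is $V_2$ and its form domain is $V$.
By the standard variational theory, the solution of $\rd\zeta+A\zeta\,\rd t=G\,\rd W$, $\zeta(0)=\psi_0$, has paths in $C([0,T];V)\cap L^2(0,T;V_2)$.

From now on we fix a path.
By \eqref{eq:reynolds},
\[
l(\xi,\phi):=e_h(\xi,\phi)+c_h(\psi,\xi,\phi)-\dot m_h(\xi,\phi)=\int_SB_h\nabla\phi\cdot\nabla\frac{zv\xi_z}{h}-c_h(\psi,\phi,\xi).
\]
Hence $\|l(\xi,\cdot)\|_{X'}\le\alpha\|\xi\|_V^{1/2}\|\xi\|_{V_2}^{1/2}$, where $\alpha=C\|\psi\|_X^{1/2}\|\psi\|_V^{1/2}\in L^4(0,T)$.
Consider the linear problem
\begin{equation}\label{eq:strong}
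m_h(\del_t\xi,\phi)+a_h(\xi,\phi)=l(\xi+\zeta,\phi)-b(\tilde h,\phi)+m_h(A\zeta,\phi)-a_h(\zeta,\phi),
\end{equation}
with $\xi(0)=0$ and $\tilde h=h_0+\int_0^tv_{\xi+\zeta}$.

Suppose first that the right-hand side is a given element of $L^2X'$ and that the initial value lies in $V$.
Test the Galerkin equations with $\del_t\xi$, and note that the form $\del_ta_h$ has norm at most $C\|v\|_2\in L^2(0,T)$ on $V$.
This gives a unique solution in $H^1X\cap L^\infty V$.
By the claim it lies in $L^2V_2$, and hence in $C_tV$.
The constants are uniform over subintervals of $[0,T]$.
On a subinterval $I$, the part of the right-hand side of \eqref{eq:strong} that depends on $\xi|_I$ has norm at most $C(\|\alpha\|_{L^4(I)}+|I|)$ from $L^\infty V\cap L^2V_2$ to $L^2X'$.
The remaining part lies in $L^2X'$.
A Neumann series on finitely many subintervals therefore solves \eqref{eq:strong} in this class.

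The pair $\tilde Z=(\xi+\zeta,\tilde h)$ has the regularity asserted in (b).
The difference $Z-\tilde Z=(w,h-\tilde h)$ starts from zero and solves \eqref{eq:lin0} with $k=h$, $\Sigma=0$, $K=0$ and $F=c_h(\psi,w,\cdot)-(a_h-e_h)(w,\cdot)$.
By \eqref{eq:ito} and \eqref{eq:reynolds}, $\del_t\cE_h(Z-\tilde Z)=-2a_h(w,w)\le0$.
Hence $Z=\tilde Z$.
\end{proof}

\section{The case of a fixed interface}\label{sec:fixed}

We now pose the fluid equations of \eqref{eq:FSI} in $\cF_1=S$ and impose the coupling conditions at $y=1$, with normal $\mathrm e_2$.
We also add a load $\kappa(\del_th)^2$ to the right-hand side of the beam equation.
The model of \cite{BHR} is $\kappa=0$, $\gamma=1$, and the total pressure corresponds to $\kappa=\frac12$.
In Definition~\ref{def:sol} and in \eqref{eq:N}, the geometry $h$ is replaced by $1$ and positivity of $h$ is dropped.
The form $c_h$ becomes
\[
c^\kappa(\xi,\psi,\phi)=c_1(\xi,\psi,\phi)-(1-\kappa)\int_\T v_\xi v_\psi v_\phi .
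\]

\begin{thm}\label{thm:fixed}
Let $\gamma\ge0$, $\kappa\in\R$ and $Z_0\in X\times H^2$, and assume \eqref{eq:N}.
The fixed interface problem has a unique maximal solution on an interval $[0,\tau^*)$.
Under the hypotheses of Theorem~\ref{thm:main}(b), it has the regularity stated there on compact subintervals.
If $\kappa=\frac12$, then $\tau^*=\infty$ almost surely.
For every $\kappa$, we have $\int_0^{\tau^*}\|\del_th\|^2\,\rd t=\infty$ almost surely on $\{\tau^*<\infty\}$.
\end{thm}

\begin{proof}
We have $\|v_\psi\|_{L^4}^2\le C\|v_\psi\|\|v_\psi\|_{1/2}\le C\|v_\psi\|\|\psi\|_V$.
So $c^\kappa$ obeys the bound for $c_k$ in Lemma~\ref{lem:forms}, with $\|\cdot\|_X^{1/2}\|\cdot\|_V^{1/2}$ in place of $|\cdot|_*$.
The proof of Theorem~\ref{thm:loc} applies with $k\equiv1$ and $R=0$, and gives \eqref{eq:blowup} without the term $1/h$.

The proof of Theorem~\ref{thm:main}(b) applies with $l(\xi,\phi)=-c_1(\psi,\phi,\xi)+\kappa\int vv_\xi v_\phi$.
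Its last step now contains the term $(2\kappa-1)\int vv_w^2\le a_1(w,w)+C\|v\|^2\|w\|_X^2$, which Gronwall's inequality handles.

Finally, \eqref{eq:ito} and \eqref{eq:reynolds} give
\begin{equation}\label{eq:fixedenergy}
\rd\cE+2\cD\,\rd t=\Bigl[(2\kappa-1)\int_\T v^3+|\Sigma|_1^2\Bigr]\rd t+2\langle\Sigma\,\rd W,\psi\rangle ,
\end{equation}
and $|\int v^3|\le C\|v\|^2\cD^{1/2}$.
Apply \eqref{eq:super} to $U=1+\cE+\int_0^t\cD$ with $\alpha=\lambda+C(2\kappa-1)^2\|v\|^2$.
Both remaining claims follow from \eqref{eq:blowup}.
\end{proof}

\begin{rem}\label{rem:gap}
Let $\kappa=0$, $\gamma=1$ and $f=g=0$.
In this case, with the stochastic part taken to be zero, the differential inequality in the proof of \cite[Prop.~6.2]{BHR} says that $\cE$ is nonincreasing.
Take $h_0\equiv1$ and $\psi_0=q_0\chi(z)$, where $q_0$ has mean zero and
\[
\del_xq_0=M\bigl(\cos(2\pi x/L)+\cos(4\pi x/L)\bigr).
\]
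These data are smooth and compatible, so $\psi$ is continuous in $V$.
We have $\int v(0)^3=-\frac34LM^3$ and $\cD(0)=C_1M^2$, with $C_1$ independent of $M$.
By \eqref{eq:fixedenergy}, $\del_t\cE(0)=\frac34LM^3-2C_1M^2$, which is positive for large $M$.
This refutes the inequality, but it does not show that solutions blow up.
\end{rem}

\end{document}
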